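# A short proof that groups with finitely many Busemann points are virtually cyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodart, Ron-George and Yadin proved that an infinite finitely generated group is virtually $\mathbb Z$ if and only if one of its Cayley graphs has finitely many Busemann points, if and only if all of its Cayley graphs have finite horofunction boundary. We give a short, self-contained proof of the whole equivalence. The main observation is that a ray in a Dirichlet domain of an infinite cyclic subgroup defines a Busemann point fixed by no nontrivial element of that subgroup. The proof gives more: unless the group is virtually cyclic, some Busemann point has an infinite orbit.

## 1. Introduction

Let $G$ be an infinite group with a finite symmetric generating set $S$. Let $d=d_S$ be the left-invariant word metric, and write $|x|=d(1,x)$. For $y\in G$ put
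$$b_y(x)=d(x,y)-|y|.$$
The *horofunction boundary*, or *metric-functional boundary*, $\partial(G,d)$ consists of the pointwise limits of the functions $b_y$ that are not themselves of the form $b_y$. A *ray* is a sequence $(\gamma_n)_{n\ge0}$ with $d(\gamma_i,\gamma_j)=|i-j|$. A *Busemann point* is a limit $\lim_n b_{\gamma_n}$ along a ray, and $\partial_b(G,d)$ is the set of Busemann points. The action
$$(g.h)(x)=h(g^{-1}x)-h(g^{-1})$$
satisfies $g.b_y=b_{gy}$, so it preserves both $\partial(G,d)$ and $\partial_b(G,d)$.

**Theorem.** *For an infinite finitely generated group $G$, the following are equivalent.*

1. *$G$ is virtually $\mathbb Z$.*
2. *For every finite symmetric generating set $S$, the boundary $\partial(G,d_S)$ is finite.*
3. *For some such $S$, the set $\partial_b(G,d_S)$ is finite.*
4. *For some such $S$, every $G$-orbit in $\partial_b(G,d_S)$ is finite.*

### Previous results

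Tointon and Yadin [TY] proved that graphs of linear growth have finitely many Busemann points. Shepperd found a shorter proof [RY, Proposition 4.1]. Ron-George and Yadin [RY] proved (1)⇔(2) and conjectured (3)⇒(1). Their proof of (1)⇒(2) combines the Tointon–Yadin theorem with a proof that every horofunction of a virtually cyclic group is a Busemann point.

Bodart, Ron-George and Yadin proved the conjecture, and so obtained the equivalence of (1)–(3) [BRY, Theorem 1.1]. Theirs is the only earlier proof of (3)⇒(1) that I know of. It has four stages.

- A convex polytope argument, with a criterion of Walsh [W], settles the virtually abelian case.
- That case and a result on quotients from [BT] show that, under (3), all Busemann points agree up to sign and bounded error.
- An analysis of bends in long geodesics shows that the *annihilator*, the subgroup on which all horofunctions vanish, is finite.
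- It follows that $G$ is virtually abelian, and the first stage applies again.

### What is new

Lemma 2 below, whose proof takes three short paragraphs, replaces all four stages. The only other input to (3)⇒(1) is the known fact that a finite orbit yields an element of infinite order (Lemma 1). We also prove (1)⇒(2) by a direct count that does not involve Busemann points. The only outside result used is König's lemma.

The implication (4)⇒(1) strengthens the theorem of [BRY] at no extra cost, and appears to be new in this generality. (For nilpotent groups, the finite orbits of Busemann points were classified in [W].) The argument also applies to quasi-transitive graphs; see Section 5.

Some ingredients are borrowed, and all of them are proved here. Lemma 1 is an observation of Karlsson, recorded in [TY, Section 3]. The elementary facts (A) and (B) below are also used in [BRY, Section 2]. Dirichlet domains and their star-shapedness are classical in the theory of discrete groups. The count in Section 4 is in the spirit of Shepperd's, which also uses separating sets of bounded size.

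## 2. Elementary facts

For a ray $\gamma$ and $x\in G$, the integers $d(x,\gamma_n)-n$ are non-increasing in $n$ and at least $-d(x,\gamma_0)$. So $h=\lim_n b_{\gamma_n}$ exists, and
$$h(\gamma_j)-h(\gamma_i)=i-j .$$
Thus $h$ is unbounded below, whereas $b_y\ge-|y|$. Hence $\partial_b(G,d)\subseteq\partial(G,d)$, and the implications (2)⇒(3)⇒(4) are immediate.

**(A)** *If $z$ lies on a geodesic from $1$ to $y$, then $b_z\ge b_y$.*

Indeed, $d(x,y)-|y|\le d(x,z)+d(z,y)-|y|=d(x,z)-|z|$.

Call $D\subseteq G$ *star-shaped* if it contains every geodesic from $1$ to each of its points.

**(B)** *An infinite star-shaped set contains a ray. In particular, $G$ has a Busemann point.*

The finite geodesics that start at $1$ and lie in the set form, under extension, an infinite finitely branching tree. By König's lemma this tree has an infinite branch.

**(C)** *If $g$ fixes a Busemann point $h$, then $h(gx)=h(g)+h(x)$ for all $x\in G$. In particular, $h(g)+h(g^{-1})=0$.*

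The first identity is the equation $g^{-1}.h=h$ written out. For the second, take $x=g^{-1}$ and use $h(1)=0$.

## 3. Proof of (4)⇒(1)

**Lemma 1** (Karlsson). *If some Busemann point has a finite orbit, then $G$ has an element of infinite order.*

*Proof.* Suppose that the stabilizer $K$ of $h=\lim_n b_{\gamma_n}$ has finite index. Two vertices of $\gamma$ lie in the same right coset of $K$, so $\gamma_j=t\gamma_i$ for some $t\in K$ and $i\neq j$. By (C), $h(t)=i-j$, and $h(t^n)=n(i-j)\ne0$ for all $n\geq 1$. Hence $t^n\neq 1$ for all $n\ge1$. ∎

**Lemma 2.** *Suppose that $t\in G$ has infinite order and $\langle t\rangle$ has infinite index. Then there is a Busemann point fixed by no power $t^n$ with $n\ge1$.*

*Proof.* Since $b_y(g^{-1})=|gy|-|y|$, we have two descriptions of the set
$$
\begin{aligned}
D&=\{\,y\in G:\ |t^ny|+|t^{-n}y|>2|y|\ \text{ for all } n\ge1\,\}\\
 &=\{\,y\in G:\ b_y(t^n)+b_y(t^{-n})\ge1\ \text{ for all } n\ge1\,\}.
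\end{aligned}
$$
By (A) and the second description, $D$ is star-shaped.

The set $D$ meets every coset $\langle t\rangle g$. Indeed, balls are finite and $t$ has infinite order, so only finitely many $k\in\mathbb Z$ minimize $|t^kg|$. Take the largest such $k$ and put $y=t^kg$. Then $|t^ny|>|y|$ and $|t^{-n}y|\ge|y|$ for all $n\ge1$, so $y\in D$.

There are infinitely many cosets, so $D$ is infinite. By (B) it contains a ray. Passing to the limit in the second description, the Busemann point $h$ of this ray satisfies
$$h(t^n)+h(t^{-n})\ge1\qquad\text{for all }n\ge1 .$$
By (C), no $t^n$ with $n\ge1$ fixes $h$. ∎

Now assume (4). By (B) and Lemma 1, there is an element $t$ of infinite order. All orbits are finite, so each Busemann point is fixed by some positive power of $t$. By Lemma 2, $\langle t\rangle\cong\mathbb Z$ has finite index in $G$. This proves (1). ∎

**Example.** Take $\mathbb Z^2$ with its standard generators and $t=(1,0)$. Then $D$ is the vertical axis. The upward ray gives $h(p,q)=|p|-q$, whose horizontal translates are pairwise distinct.

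## 4. Proof of (1)⇒(2)

The idea is that every geodesic from a given finite set to a distant point crosses a translate of one fixed finite set $C$.

Let $\langle t\rangle\cong\mathbb Z$ have finite index, and let $S$ be any finite symmetric generating set. Choose a set $F$ of right coset representatives, and define $\pi\colon G\to\mathbb Z$ by $\pi(t^nf)=n$ for $f\in F$. The fibres of $\pi$ are finite, and $\pi(t^kx)=\pi(x)+k$. So along any edge $\{t^nf,\,t^nfs\}$, the value of $\pi$ changes by at most
$$L=\max\{|\pi(fs)|: f\in F,\ s\in S\}.$$

Let $C$ be the finite set $\{x:|\pi(x)|\le L\}$. For $k\in\mathbb Z$ and $y\in G$, define $v_{k,y}\in\mathbb Z^C$ by
$$v_{k,y}(c)=d(t^kc,y)-d(t^k,y).$$
Since $|v_{k,y}(c)|\le|c|$, there are at most $M=\prod_{c\in C}(2|c|+1)$ different such vectors.

If $k$ lies weakly between $\pi(x)$ and $\pi(y)$, then every path from $x$ to $y$ meets $t^kC=\{z:|\pi(z)-k|\le L\}$. In that case
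$$
d(x,y)-d(t^k,y)=\min_{c\in C}\bigl(d(x,t^kc)+v_{k,y}(c)\bigr). \tag{$*$}
$$

Fix a finite set $A\subseteq G$ containing $1$, and let $m=\max_{x\in A}|\pi(x)|$. Suppose $\pi(y)\ge m$. Apply $(*)$ with $k=m$ to $x\in A$ and to $1$, and subtract. This shows that $b_y|_A$ is determined by $v_{m,y}$. Likewise, if $\pi(y)\le-m$, then $b_y|_A$ is determined by $v_{-m,y}$. So, after discarding the finitely many $y$ with $|\pi(y)|<m$, there are at most $2M$ different restrictions $b_y|_A$.

A horofunction is a limit of the integer-valued functions $b_y$ and is not one of them. It therefore agrees on $A$ with $b_y$ for infinitely many $y$. Hence horofunctions have at most $2M$ different restrictions to $A$.

The bound $2M$ does not depend on $A$, and any $2M+1$ distinct functions have distinct restrictions to some finite set. Therefore $|\partial(G,d_S)|\le2M$. This proves (2) and completes the proof of the Theorem. ∎

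## 5. Two by-products

Neither of the following is needed for the Theorem.

**Corollary 3.** *If $G$ is not virtually cyclic, then the kernel of its action on $\partial_b(G,d_S)$ is a torsion group. If $G$ is also torsion-free, the action is faithful.*

*Proof.* Every element of infinite order generates a subgroup of infinite index, so it moves a Busemann point by Lemma 2. ∎

Next, let $X$ be an infinite, connected, locally finite graph with base vertex $o$. Put $|y|=d(o,y)$, and define $b_y$, $\partial X$ and $\partial_bX$ as before. Automorphisms act by $(g.h)(x)=h(g^{-1}x)-h(g^{-1}o)$.

**Proposition 4.** *Let $G\le\operatorname{Aut}(X)$ have finitely many orbits on vertices. The following are equivalent.*

1. *Some cyclic subgroup of $G$ has finitely many orbits on vertices.*
2. *$\partial X$ is finite.*
3. *$\partial_bX$ is finite.*
4. *Every $G$-orbit in $\partial_bX$ is finite.*

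*Proof.* In Sections 2–4, read $go$ wherever an acting group element $g$ is used as a vertex, and read "vertex orbit" for "coset". For instance, (C) becomes $h(gx)=h(go)+h(x)$. Section 2 is otherwise unchanged and gives (2)⇒(3)⇒(4).

Assume (4). The stabilizer of a Busemann point $h=\lim_n b_{\gamma_n}$ has finite index in $G$, so it has finitely many vertex orbits. It therefore contains an element $t$ with $t\gamma_i=\gamma_j$ for some $i\ne j$. Then $h(t^nx)=h(x)+n(i-j)$, so $n\mapsto t^nx$ is injective for every vertex $x$. This injectivity is the only use of infinite order in the proof of Lemma 2. If $\langle t\rangle$ had infinitely many vertex orbits, that proof would give a Busemann point with an infinite orbit. So (1) holds.

Assume (1) for $\langle t\rangle$. Since $X$ is infinite, some $\langle t\rangle$-orbit is infinite. Then all of them are, because $d(t^nx,t^ny)=d(x,y)$ and balls are finite. So each vertex is uniquely of the form $t^nf$, with $f$ in a finite set $F$ of orbit representatives. Section 4 now gives (2), with $L$ the maximum of $|\pi|$ over the neighbours of $F$. ∎
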